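\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\rhobar}{\overline\rho}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\bD}{\mathbf D}
\newcommand{\Drig}{D_{\mathrm{rig}}}
\newcommand{\Dcr}{D_{\mathrm{cris}}}
\newcommand{\DdR}{D_{\mathrm{dR}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ur}{ur}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

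\title{A simpler proof of the Zariski density of crystalline points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ockle, Iyengar and Pa\v{s}k\={u}nas proved that regular crystalline points are Zariski dense in every framed Galois deformation space of a $p$-adic field, with or without a fixed crystalline determinant. We give a proof which uses neither the Emerton--Gee stack, nor the trianguline variety, nor crystalline deformation rings. Its main step constructs crystalline lifts with prescribed determinant from local Tate duality, the Jordan normal form and Hensel's lemma.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $F$ and $L$ be finite extensions of $\Qp$, with $L$ large. Let $\OO$ be the ring of integers of $L$, let $\varpi$ be a uniformizer, and put $k=\OO/\varpi$. A continuous representation $\rhobar:G_F\to\GL_d(k)$ has a framed deformation ring $R^\square_{\rhobar}$, with rigid generic fibre $\fX^\square_{\rhobar}$. Call a point $x$ of this space \emph{regular crystalline} if the corresponding representation $\rho_x$ is crystalline with regular Hodge--Tate weights. We give a new proof of the following theorem of B\"ockle, Iyengar and Pa\v{s}k\={u}nas \cite{BIP2}.

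\begin{theorem}\label{main}
The regular crystalline points are Zariski dense in $\fX^\square_{\rhobar}$.
\end{theorem}

In other words, the only rigid analytic function vanishing at all these points is zero. There is no condition on $p$, $F$, $d$ or $\rhobar$.

The proof in \cite{BIP2} rests on three substantial results:
\begin{enumerate}
\item[(i)] the description of the irreducible components of $R^\square_{\rhobar}$ in \cite{BIP1};
\item[(ii)] a lifting theorem of Emerton and Gee \cite[Theorem 6.3.2]{EG}, which comes from the geometry of their moduli stack and is used to place a crystalline point on each component;
\item[(iii)] the fact that the closure of the regular crystalline points is a union of components \cite[Proposition 5.10]{Iye}, which is proved using the trianguline variety \cite{BHS} and crystalline deformation rings \cite{KisPst}.
\end{enumerate}
We keep (i). It is a ring-theoretic statement, unrelated to $p$-adic Hodge theory, and enters only in Section \ref{sec:density}. We replace (ii) and (iii) by direct arguments, and we use no result of \cite{BIP2}.

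The main novelty is the replacement for (ii), in Section \ref{sec:lifts}. If one lifts $\rhobar$ one irreducible constituent at a time, the obstruction groups can have any dimension, while each constituent offers a single free parameter, its unramified twist. We remove this mismatch before leaving characteristic $p$. A suitable filtration of $\rhobar$ yields a graded vector space with a Frobenius and a commuting nilpotent operator $N$. We perturb the Frobenius over $k[[t]]$ so that it separates the Jordan blocks of $N$, and $\rhobar$ deforms along with it. Over $k((t))$ each obstruction group then has dimension at most one and is absorbed by the unramified twist. So the Jacobian of the lifting problem has full rank, and Hensel's lemma gives a lift to characteristic zero, for \emph{any} prescribed lifts of the inertial characters. This freedom lets us choose the weights and the determinant.

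Section \ref{sec:discs} replaces (iii) by a short form of the infinite fern, which needs only the foundations of $(\varphi,\Gamma)$-modules in families. At a sufficiently general crystalline point, the tangent space is spanned by discs along which crystalline points converge to that point. Hence the ideal of functions vanishing at such points is stable under differentiation, and so it is zero. A reader who wants only Theorem \ref{main} and is willing to quote (iii) may skip that section.

Both steps work equally well with a fixed determinant. For a character $\psi:G_F\to\OO^\times$ lifting $\det\rhobar$, let $R^{\square,\psi}_{\rhobar}$ and $\fX^{\square,\psi}_{\rhobar}$ parameterize the lifts of determinant $\psi$.

\begin{theorem}\label{maindet}
If $\psi$ is crystalline, then the regular crystalline points are Zariski dense in $\fX^{\square,\psi}_{\rhobar}$.
\end{theorem}

\begin{corollary}\label{spec}
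The regular crystalline points are dense in $\Spec R[1/p]$ and in $\Spec R$, both for $R=R^\square_{\rhobar}$ and for $R=R^{\square,\psi}_{\rhobar}$ with $\psi$ crystalline.
\end{corollary}

These two statements are also due to \cite{BIP2}, as is the plan of finding one crystalline point on each component by prescribing the determinant.

We turn to the earlier work on which our arguments draw. Lifting extension classes by unramified twists and Tate duality goes back to Muller \cite{Mul} and to Gee, Herzig, Liu and Savitt \cite{GHLS}. The \emph{peu ramifi\'ee} classes of \cite{GHLS} are those orthogonal to the unramified classes, and our $N$ measures the failure of this condition. Luo \cite{Luo} has recently shown by a short argument that every $\rhobar$ lifts to $W(k)$. He uses the socle filtration to confine the obstructions to adjacent layers, and our filtration is a dual, inertial variant of this device. He has to lift linked constituents by Tate twists of one representation, so his argument gives neither regular weights nor a prescribed determinant. Our deformation in characteristic $p$ overcomes this. It plays the role that the generic points of the reduced stack play in \cite{EG}.

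The infinite fern is due to Gouv\^ea and Mazur \cite{GM}. Its local form is due to Colmez \cite{Col} and Kisin \cite{KisFern} for $\GL_2(\Qp)$, and to Chenevier \cite{Che2}, Nakamura \cite{Nak} and Iyengar \cite{Iye} in greater generality. Section \ref{sec:discs} streamlines Chenevier's method, including his use of the theorem of Kedlaya and Liu \cite{KL}. Lemma \ref{noncrit} is a variant of \cite[Lemma 4.2]{Nak}. Lemma \ref{span} is a variant of Chenevier's theorem that trianguline deformations span the tangent space \cite{Che1}, which Hellmann, Margerin and Schraen \cite{HMS} recast as a statement about Borel subalgebras.

\subsection{Notation}
Let $n=[F:\Qp]$, let $\varpi_F$ be a uniformizer of $F$, and let $q=p^f$ be the order of the residue field $k_F$. Let $I\subset G_F$ be the inertia group and $\omega$ the mod $p$ cyclotomic character. A representation over a ring is a finite free module with a continuous action. Theorems \ref{main} and \ref{maindet} may be checked after a finite extension of $L$, so we enlarge $L$ and $k$ freely.

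The letter $E$ always denotes a finite unramified extension of $F$, and $\Ind$ is induction from $G_E$ to $G_F$. We write $\phi\in G_E/I$ for the geometric Frobenius, $\ur(u)$ for the unramified character with $\phi\mapsto u$, and $\nu\in H^1(G_E,\mathbb F_p)$ for the unramified homomorphism with $\phi\mapsto1$. We view characters of $G_E$ as characters of $E^\times$, with uniformizers corresponding to $\phi$. An $\OO^\times$-valued character is crystalline exactly when its restriction to $\OO_E^\times$ is \emph{algebraic}, that is, of the form $\prod_{\tau:E\hookrightarrow L}\tau^{k_\tau}$. The integers $k_\tau$ are then its Hodge--Tate weights, so that $\chi_{\mathrm{cyc}}$ has weight $1$. The weights of a representation of $G_F$ are \emph{regular} if, for each $\sigma:F\hookrightarrow L$, those labelled by $\sigma$ are distinct.

A character $\xi:G_E\to k^\times$ is \emph{primitive} if its $[E:F]$ conjugates under $G_F$ have distinct restrictions to $I$. If $\xi$ is primitive, so is $\xi\omega$. After enlarging $k$, every irreducible constituent of $\rhobar$ is induced from a primitive character.

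For a representation $M$ of $G_F$ over $k$, the Euler characteristic formula gives
\begin{equation}\label{euler}
\rk Z^1(G_F,M)=(n+1)\rk M+\rk H^2(G_F,M).
\end{equation}
The same holds over $k[[t]]$, by the long exact sequence for multiplication by $t$.

\section{Crystalline lifts with prescribed determinant}\label{sec:lifts}

We first deform $\rhobar$ over $A=k[[t]]$, then pass to characteristic zero, and finally choose the weights and the determinant.

Let $M$ be a representation of $G_E$ over $A$ or over $k$. Let $M^D=\Hom_{\mathrm{cont}}(M,\mu_p)$, and let $C=M(-1)_I$ be the coinvariants, so that $(M^D)^I$ is the Pontryagin dual $C^\vee$. By Tate duality $H^i(G_E,M)$ is dual to $H^{2-i}(G_E,M^D)$. In particular
\[
H^2(G_E,M)=C/(\phi-1)C.
\]
The unramified subgroup of $H^1(G_E,M^D)$ is $C^\vee/(\phi-1)C^\vee$. The dual of its inclusion is a surjection
\[
N:H^1(G_E,M)\twoheadrightarrow C^{\phi=1},
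\]
functorial in $M$. We call $N(c)$ the \emph{monodromy} of $c$.

\begin{lemma}\label{mono}
Let $M$ be a representation of $G_E$ over $A$.
\begin{enumerate}
\item For $c\in H^1(G_E,M)$, the image of $N(c)$ in $H^2(G_E,M)$ is $\pm\nu\cup c$.
\item Suppose that $C$ is free over $A$. Let $\bar c\in H^1(G_E,M/t)$, and let $y\in C^{\phi=1}$ lift $N(\bar c)$. Then $\bar c$ has a lift $c\in H^1(G_E,M)$ with $N(c)=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $z\in H^0(G_E,M^D)$, then $\nu\cup z$ is the unramified class with value $z$ at $\phi$. Hence $\langle\nu\cup c,z\rangle=\pm\langle c,\nu\cup z\rangle=\pm\langle N(c),z\rangle$.

(2) Since $N$ is surjective, it suffices to show that the kernel of $N$ for $M$ surjects onto the kernel of $N$ for $M/t$. Dually, a class in $H^1(G_E,(M/t)^D)$ which becomes unramified in $H^1(G_E,M^D)$ must be unramified already. The exact sequence
\[
0\to(M/t)^D\to M^D\xrightarrow{\,t\,}M^D\to0
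\]
identifies the kernel of $H^1(I,(M/t)^D)\to H^1(I,M^D)$ with $C^\vee/tC^\vee$. This is zero because $C$ is torsion free.
\end{proof}

For a primitive character $\xi$ of $G_E$ and a representation $W$ of $G_F$ over $A$ or $k$, put $W_\xi=(W\otimes\xi^{-1})_I$. Let $U$ be an unramified representation of $G_E$. By Shapiro's lemma, an extension
\[
0\to W\to V\to\Ind(\xi\otimes U)\to0
\]
is classified by an element of $H^1(G_E,\Hom(\xi\otimes U,W))$. Its monodromy is therefore a $\phi$-equivariant map $U\to W_{\xi\omega}$.

\begin{proposition}\label{charp}
After enlarging $k$, there is a lift $V$ of $\rhobar$ to $A$ with a filtration by subrepresentations $0=W_0\subset\dots\subset W_m=V$ such that, for every $i$:
\begin{enumerate}
\item $W_i/W_{i-1}\cong\Ind\vartheta_i$, where $\vartheta_i=\bar\theta_i\ur(u_i)$ for a primitive character $\bar\theta_i:G_{E_i}\to k^\times$ and some $u_i\in1+tA$;
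\item if $c_i\in H^1(G_{E_i},W_{i-1}\otimes\vartheta_i^{-1})$ is the class of $W_i$, then $\nu\cup c_i$ spans the $k((t))$-vector space $H^2(G_{E_i},W_{i-1}\otimes\vartheta_i^{-1})[1/t]$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: filtering $\rhobar$.}
Let $\bar V^0=\rhobar$. Given $\bar V^j$ and a primitive character $\xi_j$, put $\bar U_j=(\bar V^j)_{\xi_j}$. Frobenius reciprocity gives a map $\bar V^j\to\Ind(\xi_j\otimes\bar U_j)$. It is surjective, because its image contains the $\xi_j|_I$-eigenspace $\xi_j\otimes\bar U_j$, which generates the target. Let $\bar V^{j+1}$ be its kernel.

We choose the characters by the following rule. If $j>0$ and $\bar U_{j-1}\ne0$, take $\xi_j=\xi_{j-1}\omega$. Otherwise choose $\xi_j$ so that $\Ind\xi_j$ is a quotient of $\bar V^j$; then $\bar U_j\neq0$. The dimension drops at least at every second step, so we reach $\bar V^l=0$, where we stop and put $\bar U_l=0$.

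If $\bar U_j\neq0$, the rule ensures that the monodromy of
\begin{equation}\label{layer}
0\to\bar V^{j+1}\to\bar V^j\to\Ind(\xi_j\otimes\bar U_j)\to0
\end{equation}
is a map $\bar U_j\to\bar U_{j+1}$. These maps form an endomorphism $N$ of degree one of $\bar U=\bigoplus_j\bar U_j$. It commutes with the automorphism $\bar\Phi$ given by the action of $\phi$ on each $\bar U_j$.

\emph{Step 2: perturbing the Frobenius.}
Write $\bar U$ as a direct sum of $r=\dim\ker N$ graded Jordan blocks for $N$. Enlarging $k$, choose $x_1,\dots,x_r\in k$ with distinct $(p-1)$-th powers, and let $X$ act on the $a$-th block by $x_a$. Put $U_j=\bar U_j\otimes_kA$ and $U=\bigoplus_j U_j$. The automorphism
\[
\Phi=\bar\Phi+tX
\]
of $U$ preserves the grading and commutes with $N$. Since $t^{-1}\Phi$ specializes to $X$ at $t=\infty$, the operator $\Phi^{p-1}$ has at least $r$ distinct eigenvalues. Replace $A$ by the ring of integers in a finite extension of $k((t))$ containing the eigenvalues of $\Phi$. This is again a power series ring over a finite field, and we rename it $k[[t]]$.

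The generalized eigenspaces of $\Phi$ on $U[1/t]$ are graded and $N$-stable, and each meets $\ker N$ non-trivially. So there are exactly $r$ of them, and each is a single Jordan block, with a basis $e,Ne,N^2e,\dots$ in consecutive degrees. It follows that:
\begin{enumerate}
\item[(a)] the eigenvalues of $\Phi$ on each $U_j$ are simple and have distinct $(p-1)$-th powers;
\item[(b)] if $e\in U_j$ is an eigenvector with eigenvalue $\lambda$, then $Ne$ spans the (possibly zero) space $U_{j+1}[1/t]/(\Phi-\lambda)$.
\end{enumerate}
We make $U_j$ an unramified representation by letting $\phi$ act as $\Phi$.

\emph{Step 3: deforming the extensions.}
Starting from $V^l=0$, we lift \eqref{layer} by descending induction to an extension
\[
0\to V^{j+1}\to V^j\to\Ind(\xi_j\otimes U_j)\to0
\]
over $A$. For any such lift, the induced map $(V^j)_{\xi_j}\to U_j$ is an isomorphism, since it is a surjection onto a free module and is bijective modulo $t$.

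If $U_j=0$, take $V^j=V^{j+1}$. Otherwise $\xi_{j+1}=\xi_j\omega$, so for $M=\Hom(\xi_j\otimes U_j,V^{j+1})$ the module $C=\Hom(U_j,U_{j+1})$ is free. Its element $N|_{U_j}$ is $\phi$-invariant, because $N$ commutes with $\Phi$. Lemma \ref{mono}(2) gives a lift $V^j$ with monodromy $N|_{U_j}$.

\emph{Step 4: refining the filtration.}
Choose a full flag of saturated $\Phi$-stable submodules in each $U_j$. These flags refine $(V^j)$ to a filtration satisfying (1). To check (2), consider two consecutive terms $W\subset W'$, with $V^{j+1}\subset W\subset W'\subset V^j$. Then $W'/W=\Ind\vartheta$, where $\vartheta=\xi_j\ur(\lambda)$ and $\lambda$ is an eigenvalue of $\Phi$ on $U_j$. Let $c$ be the class of $W'$, and consider the right exact functor
\[
h(Y)=H^2(G_E,Y\otimes\vartheta^{-1})[1/t]=Y_{\xi_j\omega}[1/t]/(\phi-\lambda).
\]

The graded pieces of $W/V^{j+1}$ have the form $\Ind(\xi_j\ur(\lambda'))$, where $\lambda'\ne\lambda$ is another eigenvalue on $U_j$. The functor $h$ kills them. Indeed, otherwise a conjugate of $\xi_j\ur(\lambda')$ would equal $\xi_j\omega\ur(\lambda)$. Evaluating at $\varpi_F\in E^\times$ would give $\lambda'/\lambda\in\mathbb F_p^\times$, contrary to (a). Hence the map
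\[
U_{j+1}[1/t]/(\Phi-\lambda)=h(V^{j+1})\longrightarrow h(W)
\]
is surjective.

Let $e\in U_j$ be an eigenvector for $\lambda$. Pulling back the class of $V^j$ along $e$ gives a class $c'\in H^1(G_E,V^{j+1}\otimes\vartheta^{-1})$ with monodromy $Ne$. By (b) and Lemma \ref{mono}(1), $\nu\cup c'$ spans $h(V^{j+1})$. As $\lambda$ is simple, $e$ lies in the term of the flag corresponding to $W'$. So the image of $c'$ in $H^1(G_E,W\otimes\vartheta^{-1})$ is a multiple of $c$. Therefore $\nu\cup c$ spans $h(W)$.
\end{proof}

\begin{proposition}\label{lift}
Let $\bar\theta_1,\dots,\bar\theta_m$ be as in Proposition \ref{charp}, and let $\theta_i:G_{E_i}\to\OO^\times$ be arbitrary characters lifting them. After enlarging $L$, the representation $\rhobar$ has a lift to $\OO$ with an increasing filtration whose $i$-th graded piece is $\Ind(\theta_i\ur(v_i))$ for some $v_i\in1+\varpi\OO$.
\end{proposition}

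\begin{proof}
Choose a basis of $V$ in which it is block upper triangular, with diagonal blocks the usual matrices of the $\Ind\vartheta_i$. Conjugating $\rhobar$, we may assume that these matrices reduce to $\rhobar$. Let $\mathfrak n\subset\ad\rhobar$ consist of the strictly block upper triangular matrices.

Consider the deformation problem which classifies elements $v_1,\dots,v_m$ lifting $1$, together with a block upper triangular lift of $\rhobar$ whose diagonal blocks are the $\Ind(\theta_i\ur(v_i))$. Relative to $\OO[[v_1-1,\dots,v_m-1]]$, its tangent space is $Z^1(G_F,\mathfrak n)$ and its obstructions lie in $H^2(G_F,\mathfrak n)$. By the usual argument \cite[\S1.6]{Maz} and \eqref{euler}, it is represented by a ring
\[
\OO[[z_1,\dots,z_r]]/(g_1,\dots,g_s)\quad\text{with}\quad r-s=m+(n+1)\dim\mathfrak n.
\]
The representation $V$, with $v_i=u_i$, defines a common zero $a\in(tA)^r$ of the $g_j$. We claim that the Jacobian matrix of the $g_j$ at $a$ has rank $s$.

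Its kernel $T\subset A^r$ consists of the lifts of $a$ to $A[\epsilon]$, where $\epsilon^2=0$. Let $T_i\subset T$ consist of those lifts which leave $u_1,\dots,u_i$ and the matrices of $W_i$ unchanged. Thus $T_0=T$ and $T_m=0$. An element of $T_{i-1}/T_i$ is determined by a lift $u_i(1+\epsilon b)$ of $u_i$, together with the matrices of an extension of $\Ind(\vartheta_i\cdot(1+\epsilon b\nu))$ by $W_{i-1}[\epsilon]$ which lifts $W_i$. Such an extension exists only if $b\,\nu\cup c_i=0$. Those with $b=0$ form the module $Z^1(G_F,M_i)$, where $M_i=\Hom(W_i/W_{i-1},W_{i-1})$.

By Proposition \ref{charp}(2) and Shapiro's lemma, either $H^2(G_F,M_i)$ has rank $0$, or it has rank $1$ and $b$ is forced to vanish. In both cases \eqref{euler} gives
\[
\rk T_{i-1}/T_i\le1+(n+1)\rk M_i.
\]
Summing over $i$ gives $\rk T\le r-s$, which proves the claim.

So some $s\times s$ minor of the Jacobian has finite valuation $w$ at $a$. Let $\OO'=\OO[\pi]$ with $\pi^{2w+1}=\varpi$. Then $\OO'/\pi^{2w+1}\cong A/t^{2w+1}$ as $\OO$-algebras. Lift the reduction of $a$ to $a'\in(\pi\OO')^r$. At $a'$ the minor has valuation $w$, and the $g_j$ vanish modulo $\pi^{2w+1}$. By Hensel's lemma the $g_j$ have a common zero in $(\pi\OO')^r$, and this zero is the required lift.
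\end{proof}

It remains to choose the characters $\theta_i$.

\begin{definition}
The \emph{eigenvalues} of a crystalline representation over $L$ are those of $\varphi^f$ on $\Dcr$. A representation is \emph{good} if it is crystalline with regular weights, and its eigenvalues $\lambda_i$ lie in $L$ and satisfy $\lambda_i/\lambda_j\notin\{1,q\}$ for $i\ne j$. We write $V'\succ V''$ if every weight of $V'$ exceeds every weight of $V''$, and $|q\lambda'|>|\lambda''|$ for all eigenvalues $\lambda'$ of $V'$ and $\lambda''$ of $V''$.
\end{definition}

A crystalline character $\eta$ whose weights are all positive has an eigenvalue of absolute value greater than $1$. So if $V'$ and $V''$ are crystalline, then $V'\otimes\eta^s\succ V''$ for all large integers $s$. Note also that, by duality, a crystalline $M$ satisfies
\begin{equation}\label{h2}
H^2(G_F,M)=0\quad\text{unless $q^{-1}$ is an eigenvalue of $M$.}
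\end{equation}
The next lemma is well known.

\begin{lemma}\label{ext}
Let $0\to V'\to V\to V''\to0$ be exact. If $V'$ and $V''$ are good and $V'\succ V''$, then $V$ is good.
\end{lemma}

\begin{proof}
Put $M=\Hom(V'',V')$. Then $\Fil^0\DdR(M)=0$, so the crystalline classes form a subspace of $H^1(G_F,M)$ of dimension $\dim H^0(G_F,M)+n\dim M$ \cite[Corollary 3.8.4]{BK}. By \eqref{h2} and the Euler characteristic formula, this is the whole space. So $V$ is crystalline. The conditions on its weights and eigenvalues are immediate.
\end{proof}

The following lemma is the irreducible case of \cite[\S2]{BIP2}, with a shorter proof.

\begin{lemma}\label{irr}
Let $\bar\theta:G_E\to k^\times$ be a character and let $\psi$ be a crystalline lift of $\det\Ind\bar\theta$. Then $\bar\theta$ has a crystalline lift $\theta$ such that $\Ind\theta$ has regular weights and determinant $\psi$.
\end{lemma}

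\begin{proof}
The transfer formula gives $\det\Ind\theta=\delta\cdot\theta|_{F^\times}$, where $\delta=\det\Ind1$ is unramified. So we set $\theta(\varpi_F)=(\delta^{-1}\psi)(\varpi_F)$, and we look for an algebraic character of $\OO_E^\times$ which extends $\psi|_{\OO_F^\times}$ and lifts $\bar\theta$.

Start with any algebraic extension. Its reduction differs from $\bar\theta$ by a character of $k_E^\times/k_F^\times$. For any embedding $\tau$, such a character is a power of $\bar\tau^{q-1}$. Now $\bar\tau^{q-1}$ lifts to the algebraic character $(\tau\circ\mathrm{Fr})/\tau$, where $\mathrm{Fr}$ is the arithmetic Frobenius of $E/F$. This lift is trivial on $\OO_F^\times$, so a power of it corrects the discrepancy.

Finally, multiply by $\prod_\tau\tau^{(|k_E|-1)b_\tau}$, where for each $\sigma:F\hookrightarrow L$ the integers $b_\tau$ with $\tau|_F=\sigma$ are far apart and sum to zero. This changes neither the reduction nor the restriction to $\OO_F^\times$. The $\sigma$-weights of $\Ind\theta$ are the weights of $\theta$ at these $\tau$, and they are now distinct.
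\end{proof}

\begin{proposition}\label{cryslift}
Let $\psi$ be a crystalline lift of $\det\rhobar$. After enlarging $L$, the representation $\rhobar$ has a good lift with determinant $\psi$.
\end{proposition}

\begin{proof}
Take the $\bar\theta_i$ of Proposition \ref{charp}. Every character $G_F\to k^\times$ has a crystalline lift, since on $\OO_F^\times$ it is the reduction of a power of an embedding. So we may choose crystalline lifts $\psi_i$ of the $\det\Ind\bar\theta_i$ with product $\psi$. Let $\theta_i$ be given by Lemma \ref{irr} for $\psi_i$.

Choose integers $a_1>\dots>a_m$ with $\sum a_i[E_i:F]=0$, and multiply $\theta_i$ by $\chi_{\mathrm{cyc}}^{(p-1)a_ib}$ with $b\gg0$. The reductions and the product of the determinants are unchanged, and now $\Ind\theta_1\succ\dots\succ\Ind\theta_m$. Let $\rho$ be the lift given by Proposition \ref{lift}.

Each graded piece $\Ind(\theta_i\ur(v_i))$ is crystalline, as $E_i/F$ is unramified. Its weights and the absolute values of its eigenvalues are those of $\Ind\theta_i$. It is invariant under twisting by the characters of $\mathrm{Gal}(E_i/F)$, so its eigenvalues form a coset of the $[E_i:F]$-th roots of unity. Hence it is good once $L$ is large. By Lemma \ref{ext} and induction, $\rho$ is good.

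The character $\psi(\det\rho)^{-1}$ is unramified and trivial modulo $\varpi$. After enlarging $L$ it has a $d$-th root with the same two properties. Twisting $\rho$ by this root finishes the proof.
\end{proof}

\section{Discs through crystalline points}\label{sec:discs}

In this section $\fY$ is either $\fX^\square_{\rhobar}$ or $\fX^{\square,\psi}_{\rhobar}$. A \emph{good point} is a point $x\in\fY(L)$ such that $\rho_x$ is good. The completed local ring of $\fY$ at $x$ is the framed deformation ring of $\rho_x$, with determinant $\psi$ in the second case \cite[\S2.3]{KisMod}. At a good point, \eqref{h2} gives $H^2(G_F,\ad\rho_x)=0$. So $\fY$ is smooth there, with tangent space $Z^1(G_F,\ad\rho_x)$ or $Z^1(G_F,\ad^0\rho_x)$ respectively.

For an affinoid $L$-algebra $B$, let $\RR_B$ be the Robba ring of $F$ with coefficients in $B$. Let $\mathbf t\in\RR_L$ be Fontaine's element. We use three standard facts about $(\varphi,\Gamma)$-modules over $\RR_B$.

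\begin{enumerate}
\item[(A)] There is a fully faithful exact tensor functor $\Drig$ from representations of $G_F$ over $B$ to $(\varphi,\Gamma)$-modules, compatible with base change \cite[Theorem 2.2.17]{KPX}. The cohomology groups $H^i(M)$ of a $(\varphi,\Gamma)$-module are finite $B$-modules \cite[Theorem 4.4.2]{KPX}. They vanish for $i>2$, and $H^1$ classifies extensions. For $B=L$ they extend Galois cohomology, and they satisfy Tate duality and the Euler characteristic formula \cite{Liu}.

\item[(B)] If the fibre of a $(\varphi,\Gamma)$-module at a point of $\operatorname{Sp}B$ comes from a Galois representation, then on an affinoid neighbourhood of that point the module comes from a family of Galois representations \cite[Theorem 0.2]{KL}.

\item[(C)] For $B=L$, call $M$ crystalline if $\Dcr(M)=M[1/\mathbf t]^\Gamma$ generates $M[1/\mathbf t]$. Then $\Dcr$ is an equivalence of exact tensor categories between crystalline $(\varphi,\Gamma)$-modules and all filtered $\varphi$-modules, and it extends Fontaine's functor \cite[Th\'eor\`eme A]{Ber}.
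\end{enumerate}

For crystalline $M$, it follows from (C) that $H^0(M)$ and the space $H^1_f(M)\subset H^1(M)$ of crystalline classes are the kernel and cokernel of
\begin{equation}\label{complex}
\Dcr(M)\xrightarrow{(1-\varphi,\,1)}\Dcr(M)\oplus\DdR(M)/\Fil^0.
\end{equation}
The notions ``good'' and $\succ$ make sense for $(\varphi,\Gamma)$-modules over $\RR_L$. By (A) and \eqref{complex}, both \eqref{h2} and Lemma \ref{ext} hold for them, with the same proofs.

\begin{lemma}\label{disc}
Let $x\in\fX^\square_{\rhobar}(L)$, and let $\mathcal D$ be a $(\varphi,\Gamma)$-module over $\RR_{L\langle s\rangle}$ with $\mathcal D/s\cong\Drig(\rho_x)$. There is a morphism $\gamma$ from a disc around $s=0$ to $\fX^\square_{\rhobar}$ such that $\gamma(0)=x$ and $\Drig(\rho_{\gamma(s)})$ is the fibre of $\mathcal D$ at $s$. If a tangent vector $\tilde\rho:G_F\to\GL_d(L[s]/s^2)$ at $x$ satisfies $\Drig(\tilde\rho)\cong\mathcal D/s^2$, then we may take $\gamma'(0)=\tilde\rho$.
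\end{lemma}

\begin{proof}
By (B), over a small disc $\mathcal D$ comes from a representation $\rho_s$. By (A), this reduces to $\rho_x$ modulo $s$, or to $\tilde\rho$ modulo $s^2$, up to isomorphism. Lifting a basis and shrinking the disc, we may assume equality. Since $G_F$ is compact, the entries of $(\rho_s(g)-\rho_x(g))/s$ are bounded uniformly in $g$. So for $b\gg0$ the representation $\rho_s$ is a lift of $\rhobar$ to $\OO[[s/p^b]]$, and this lift defines $\gamma$.
\end{proof}

Let $x$ be a good point with eigenvalues $\lambda_1,\dots,\lambda_d$. Put $D=\Drig(\rho_x)$ and $\bD=\Dcr(\rho_x)$. For $J\subset\{1,\dots,d\}$, let $\bD_J\subset\bD$ be the sum of the eigenspaces for the $\lambda_i$ with $i\in J$. With the induced filtration, it corresponds under (C) to a saturated submodule $D_J\subset D$. Both $D_J$ and $D/D_J$ are good.

Write $\DdR(\rho_x)=\bigoplus_{\sigma:F\hookrightarrow L}\bD_\sigma$. Each $\bD_\sigma$ is a $d$-dimensional $L$-vector space containing subspaces $\bD_{J,\sigma}$. Let $H_{j,\sigma}\subset\bD_\sigma$ be the step of codimension $j$ in the Hodge filtration. We call $x$ \emph{non-critical} if
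\[
\bD_\sigma=\bD_{J,\sigma}\oplus H_{|J|,\sigma}\quad\text{for all $J$ and $\sigma$.}
\]

\begin{lemma}\label{noncrit}
Every $p$-adic open neighbourhood $\Omega\subset\fY(L)$ of a good point $x$ contains a non-critical good point.
\end{lemma}

\begin{proof}
The filtrations on $\bigoplus_\sigma\bD_\sigma$ with the same jumps as the Hodge filtration form a product of flag varieties. Let $\mathcal H$ be the set of those filtrations $\Fil$ for which $(\bD,\Fil)\cong\Dcr(\rho_y)$ for some good $y\in\Omega$. It is non-empty. Non-criticality is a non-empty Zariski open condition on $\Fil$, so it suffices to show that $\mathcal H$ is Zariski dense.

Fix $\sigma$ and $i\neq j$. Let $e$ be an endomorphism of $\bD_\sigma$ which maps the $j$-th eigenline to the $i$-th and kills the others. Let $\Fil\in\mathcal H$ come from $y$. The filtrations $(1+se)\Fil$, for $s\in L$, all induce the same filtrations on $\bD_{\{i\}}$ and on $\bD/\bD_{\{i\}}$. By \eqref{complex}, the classes of the resulting extensions have the form $c+sc'$. By (C) and (A), they are the fibres of an extension of two constant $(\varphi,\Gamma)$-modules over $\RR_{L\langle s\rangle}$. This family has constant determinant, so the disc through $y$ given by Lemma \ref{disc} lies in $\fY$. Hence $(1+se)\Fil\in\mathcal H$ for all small $s$.

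The Zariski closure of $\mathcal H$ is therefore stable under all elementary matrices. These generate $\prod_\sigma\mathrm{SL}(\bD_\sigma)$, which acts transitively on the product of flag varieties.
\end{proof}

For $J\ne\emptyset$, let $Q_J\subset\End(D)$ consist of the maps $D\to D_J$ whose restriction to $D_J$ is a scalar. It is a saturated crystalline submodule, and there is an exact sequence
\begin{equation}\label{QJ}
0\to\Hom(D/D_J,D_J)\to Q_J\to\RR_L\to0.
\end{equation}

\begin{lemma}\label{span}
If $x$ is good and non-critical, then $\bigoplus_JH^1(Q_J)\to H^1(\End(D))$ is surjective.
\end{lemma}

\begin{proof}
Put $Q=\bigoplus_JQ_J$. The map $Q\to\End(D)$ is surjective on $\Dcr$, because $\Dcr(Q_{\{i\}})=\Hom(\bD,\bD_{\{i\}})$. We claim that it is also surjective on $\Fil^0\DdR$.

Fix $\sigma$, and omit it from the notation while proving the claim. The target is the algebra of endomorphisms preserving the flag $(H_j)$. The projector $e_J$ onto $\bD_J$ along $H_{|J|}$ preserves this flag, so it lies in $\Fil^0\DdR(Q_J)$. Put $e_\emptyset=0$. For $J=\{1,\dots,j-1\}$ and $i\ge j$, the operator $e_{J\cup\{i\}}-e_J$ kills the hyperplane $\bD_J+H_j$, and it is the identity on the line $\bD_{J\cup\{i\}}\cap H_{j-1}$. As $i$ varies, these lines span $H_{j-1}\cong\bD/\bD_J$. So the span of the projectors contains
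\[
\Hom\bigl(\bD/(\bD_J+H_j),\,H_{j-1}\bigr).
\]
Choose a basis whose $a$-th vector spans $\bD_{\{1,\dots,a\}}\cap H_{a-1}$. The target is then the algebra of lower triangular matrices, and the displayed space is its $j$-th column. This proves the claim.

Give $\Dcr(\End(D))$ the quotient filtration from $\Dcr(Q)$, and let $M$ be the corresponding $(\varphi,\Gamma)$-module. By (C) we have a factorization $Q\twoheadrightarrow M\to\End(D)$. By \eqref{h2}, $H^2$ vanishes for these three modules and for the kernel of the first map. In particular $H^1(Q)\to H^1(M)$ is surjective.

The map $M\to\End(D)$ is bijective on $\Dcr$ and, by the claim, on $\Fil^0\DdR$. By \eqref{complex} it is bijective on $H^0$ and on $H^1_f$. It is also an isomorphism after inverting $\mathbf t$. So a class in the kernel of $H^1(M)\to H^1(\End(D))$ splits after inverting $\mathbf t$, hence is crystalline, hence is zero. The two spaces have the same dimension by the Euler characteristic formula, so this map is bijective.
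\end{proof}

\begin{lemma}\label{curves}
Let $x$ be good and non-critical. Then $T_x\fY$ is spanned by vectors $\gamma'(0)$, where $\gamma$ is a morphism from a disc to $\fY$ such that $\gamma(0)=x$ and $\gamma(dp^a)$ is good for all large integers $a$.
\end{lemma}

\begin{proof}
Suppose first that $\fY=\fX^\square_{\rhobar}$. Let $\eta$ range over the crystalline characters $G_F\to1+2p\OO$ whose weights are all positive. Every crystalline character with positive weights has a power of this kind. By class field theory, the homomorphisms $\log\eta$ therefore span $H^1(\RR_L)=\Hom(G_F,L)$. By \eqref{QJ} and \eqref{h2}, the map $H^1(Q_J)\to H^1(\RR_L)$ is surjective, so $H^1(Q_J)$ is spanned by the classes which map to some $\log\eta$.

By Lemma \ref{span}, it now suffices to realize every tangent vector $\tilde\rho$ whose cohomology class comes from such a class. For such a vector, $\Drig(\tilde\rho)$ is an extension over $L[s]/s^2$ of the constant module $D/D_J$ by $D_J\otimes(1+s\log\eta)$.

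Over $L\langle s\rangle$, put $\eta^s=\exp(s\log\eta)$ and $M=\Hom(D/D_J,D_J)\otimes\eta^s$. The extension above has a class in $H^1(M/s^2)$. By \eqref{h2} we have $H^2(M)/s=H^2(M/s)=0$. So $s$ acts surjectively, and hence bijectively, on the finite module $H^2(M)$. It follows that $H^1(M)\to H^1(M/s^2)$ is surjective. Thus $\Drig(\tilde\rho)$ lifts to an extension
\[
0\to D_J\otimes\eta^s\to\mathcal D\to D/D_J\to0
\]
over $L\langle s\rangle$, and Lemma \ref{disc} gives $\gamma$ with $\gamma'(0)=\tilde\rho$. For large $a$, the integer $s=dp^a$ lies in the disc and satisfies $D_J\otimes\eta^s\succ D/D_J$. Then $\gamma(s)$ is good by Lemma \ref{ext}.

Now let $\fY=\fX^{\square,\psi}_{\rhobar}$. The family just constructed has determinant $\psi\eta^{s|J|}$. On a smaller disc, twist it by $\eta^{-s|J|/d}$, which is crystalline at $s=dp^a$. The twisted family lies in $\fY$, and its tangent vector is the projection of $\tilde\rho$ to $Z^1(G_F,\ad^0\rho_x)$. These projections span $T_x\fY$.
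\end{proof}

\begin{proposition}\label{acc}
A rigid analytic function on $\fY$ which vanishes at all good points vanishes on an affinoid neighbourhood of each good point.
\end{proposition}

\begin{proof}
A good point $x$ is smooth and $L$-rational. So it has a neighbourhood $\mathbb B\cong\operatorname{Sp}L\langle z_1,\dots,z_r\rangle$ centred at $x$. Let $\mathfrak a$ be the ideal of functions on $\mathbb B$ which vanish at all good points of $\mathbb B$, and let $g\in\mathfrak a$.

Let $y\in\mathbb B$ be a non-critical good point, and let $\gamma$ be a disc through $y$ as in Lemma \ref{curves}. Then $g\circ\gamma$ vanishes along the sequence $dp^a\to0$, so its derivative at $0$ is zero. Hence all the $\partial g/\partial z_i$ vanish at $y$. By Lemma \ref{noncrit} and continuity, they vanish at every good point of $\mathbb B$.

So $\mathfrak a$ is stable under the $\partial/\partial z_i$. All Taylor coefficients of $g$ at $x$ therefore vanish, and $g=0$.
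\end{proof}

\section{Zariski density}\label{sec:density}

Let $\mu\subset F^\times$ be the group of roots of unity of $p$-power order. For a character $\chi:\mu\to\OO^\times$, let $R^{\square,\chi}_{\rhobar}$ be the quotient of $R^\square_{\rhobar}$ over which the determinant restricts to $\chi$ on $\mu$. The space $\fX^\square_{\rhobar}$ is the disjoint union of the generic fibres $\fX^{\square,\chi}_{\rhobar}$ of these rings. Input (i) of the introduction is the following result.

\begin{theorem}[{\cite[Theorems 1.1, 1.2 and 1.5]{BIP1}}]\label{bip}
The ring $R^\square_{\rhobar}$ is $\OO$-flat. The rings $R^{\square,\chi}_{\rhobar}$ and $R^{\square,\psi}_{\rhobar}$ are $\OO$-flat normal domains.
\end{theorem}

Consequently $\fX^{\square,\chi}_{\rhobar}$ and $\fX^{\square,\psi}_{\rhobar}$ are normal and connected, by \cite[Lemma 7.1.9]{dJ} and \cite[Theorem 2.3.1]{Con}. On such a space, a function which vanishes on a non-empty admissible open subset is zero \cite[Lemma 2.1.4]{Con}.

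\begin{proof}[Proof of Theorem \ref{maindet}]
After enlarging $L$, Proposition \ref{cryslift} gives a good point of $\fX^{\square,\psi}_{\rhobar}$. A function which vanishes at all regular crystalline points vanishes near this point by Proposition \ref{acc}. It is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the same argument, it suffices to find a good point on each $\fX^{\square,\chi}_{\rhobar}$. By Proposition \ref{cryslift}, we need only a crystalline lift $\psi$ of $\det\rhobar$ with $\psi|_\mu=\chi$.

The roots of unity in $F$ form a cyclic group $\mu\times k_F^\times$, of which any embedding $\sigma:F\hookrightarrow L$ is a faithful character. So some power $\sigma^a$ equals $\chi$ on $\mu$ and lifts $\det\rhobar$ on $k_F^\times$. Take $\psi=\sigma^a$ on $\OO_F^\times$, and let $\psi(\varpi_F)$ be any lift of $\det\rhobar(\varpi_F)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{spec}]
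Let $\fY$ be the rigid generic fibre of $R$. Its points correspond to the maximal ideals of $R[1/p]$, and the completed local rings agree \cite[Lemma 7.1.9]{dJ}. So $R[1/p]$ embeds in $\Gamma(\fY,\OO_{\fY})$. By Theorem \ref{bip}, $R$ embeds in $R[1/p]$. By Theorems \ref{main} and \ref{maindet}, an element of either ring which vanishes at all regular crystalline points is thus zero.
\end{proof}

\end{document}
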